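\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\mathsf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\N}{\mathscr N}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathfrak X}
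\newcommand{\m}{\mathfrak m}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\title{Recovery of reactive Boltzmann kernels from product counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse kinetic problems, reactive Boltzmann equation, hard potentials, partial data, single measurement, H\"older stability}
\subjclass[2020]{35R30, 35Q20, 82C40}

\begin{document}

\begin{abstract}
We consider a dilute gas in which the reaction $1+2\to3+4$ takes place along with other binary collisions. We prove that the number of product particles leaving the domain before a fixed time, as a function of the incoming data, determines the space-dependent reaction kernel. The counter is fixed and records no velocities, exit times, or exit positions. The incoming speeds stay bounded, the kernel need only be measurable, hard potentials are allowed, and the other collision laws are unknown. Either the counter or, in a strictly convex domain, the source may be confined to an arbitrarily small part of the boundary. For continuous kernels in a $C^1$ domain, one experiment read at a sequence of times is enough. We also prove H\"older stability for the kernel itself. For Lipschitz kernels and the resolved flux, the exponent is $1/6$ up to a logarithm, and no larger exponent is possible.
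\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask how little must be measured to determine the kernel $K(x,g,\omega)$ of a reaction $1+2\to3+4$ in a dilute gas. The rate $K$ depends on the position $x$, the relative velocity $g$ of the reactants, and the direction $\omega\in\Sph$ in which the products separate. Lin and Liu \cite{LL} recently recovered $K$ from the outgoing flux of species $3$. Their beams have speed tending to infinity, and their detectors resolve the time, position, and velocity of the products. The angle $\omega$ is read from a velocity filter, and the point $x$ is found by X-ray inversion.

We show that none of this resolution is needed. It is enough to count the products that have left the domain by a given time. The reason is Galilean invariance. Adding a common velocity to the two beams does not change the reaction, but it moves the sphere of product velocities across the edge of the set of velocities that are fast enough to be counted.

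\para{The model and boundary measurements}
Let $\Omega\subset\R^3$ be a bounded convex open set with outer normal $n(x)$, and let $T>0$ be arbitrary. There are $N\ge4$ species, with known masses $m_i>0$ and internal energies $E_i\in\R$. Their distributions solve
\begin{equation}\label{eq:system}
\p_tF_i+v\cdot\nabla_xF_i=Q_i(F),\qquad F|_{t=0}=0,\qquad F|_{(0,T)\times\Gamma_-}=G,
\end{equation}
where $\Gamma_\pm=\{(x,v)\in\p\Omega\times\R^3:\pm n(x)\cdot v>0\}$. The operator $Q$, defined in Section~\ref{sec:model}, is a sum over a finite list of channels $c=(i,j;k,l)$. Each channel describes collisions $i+j\to k+l$ and has a Borel kernel $K_c(x,g,\omega)$. We assume throughout that
\begin{equation}\label{eq:rate}
0\le K_c(x,g,\omega)\le\ol K_c(g,\omega),\qquad
\sum_c\int_{\Sph}\ol K_c(g,\omega)\,d\omega\le\Lambda(1+|g|^2)
\end{equation}
for some Borel functions $\ol K_c$ and some $\Lambda>0$. This covers hard spheres and cutoff hard potentials.

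The list contains the channels $(1,2;3,l)$, $4\le l\le N$, where $E_4,\dots,E_N$ are distinct. No other channel produces species $3$ from two particles of species $1$ or $2$. The unknown is the family $K=(K_4,\dots,K_N)$ of kernels of these channels. The basic case is $N=4$, where $K$ is one function; larger $N$ allows several internal states of the undetected product. The reactions may be endothermic or exothermic.

All remaining kernels, in particular the elastic and reverse ones, are also unknown. When we compare two systems, we mark the second by a tilde. Only the masses, the energies, and the list of channels are assumed to be the same.

We inject species $1$ and $2$, so $G=(G_1,G_2,0,\dots,0)\ge0$. The solution exists when $T\|G\|_*$ is small, where $\|\cdot\|_*$ is the weighted norm \eqref{eq:norms}. The product flux is $J(G)=(n\cdot v)F_3|_{(0,T)\times\Gamma_+}$.

\para{The incoming data and the counter}
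A counter is described by one fixed efficiency $\psi\in L^\infty(\p\Omega)$, not almost everywhere zero. Its reading is the number
\begin{equation}\label{eq:count}
\N(G)=\int_0^T\int_{\Gamma_+}\psi(x)J(G)(t,x,v)\,dS_x\,dv\,dt .
\end{equation}
For $\psi=1$ we call $\N(G)$ the \emph{total count}. The particles are injected through a nonempty relatively open set $\Gin\subset\p\Omega$. We call $G$ smooth if it is the restriction of a smooth function of $(t,x,v)$. Let $\Omega_{\rm vis}$ be the set of points of $\Omega$ that lie on a segment joining $\Gin$ to the essential support $\supp\psi$. Note that $\Omega_{\rm vis}=\Omega$ if $\Gin=\p\Omega$ or $\supp\psi=\p\Omega$.

\begin{question}
Does the scalar function $G\mapsto\N(G)$ determine $K(x,g,\omega)$?
\end{question}

\para{Main results}
The answer is yes, and bounded incoming speeds suffice.

\begin{theorem}[Recovery from one counter]\label{thm:main}
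Assume one of the following:
\begin{enumerate}
\item[(i)] $\Gin=\p\Omega$ and $\Omega_0=\Omega$;
\item[(ii)] $\Omega$ is strictly convex and $\Omega_0$ is a compact subset of $\Omega_{\rm vis}$.
\end{enumerate}
For every $r>0$ there is $R<\infty$, independent of the kernels, with the following property. Suppose that two systems satisfying \eqref{eq:rate} give $\N(G)=\wt\N(G)$ for all smooth $G\ge0$ that have sufficiently small norm and are supported in $\{x\in\Gin,\ |v|<R\}$. Then
\[
K=\wt K\quad\text{almost everywhere on }\Omega_0\times\{|g|<r\}\times\Sph .
\]
\end{theorem}

Corollary~\ref{cor:reconstruction} gives a reconstruction formula in case (i). For comparison, \cite[Theorem~1.1]{LL} assumes a $C^3$ strictly convex domain, one channel with $E_3+E_4\ge E_1+E_2$, a $C^1$ kernel, bounded collision rates, known elastic kernels, and a reverse kernel given by reciprocity. It uses the whole boundary, unbounded speeds, and an infinite family of resolving detectors. Theorem~\ref{thm:main}(i) needs none of these assumptions beyond convexity, and its only detector may be arbitrarily small.

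The two theorems use different parts of the map $G\mapsto J(G)$. We therefore also show, in Proposition~\ref{prop:highspeed}, that the theorem of \cite{LL} remains true with its own data for hard potentials and unknown elastic and reverse kernels. Corollary~\ref{cor:all} shows that one counter for each species determines the entire collision operator.

If unbounded speeds are allowed, the family of sources can be reduced to one.

\begin{theorem}[Recovery from one experiment]\label{thm:single}
Let $\Omega$ be convex with $C^1$ boundary. There is one smooth datum $G\ge0$ with $\|G\|_*\le1$, depending only on $\Omega$, the masses, and the energies, with the following property. Consider two systems satisfying \eqref{eq:rate} in which each $K_l$ and $\wt K_l$ is continuous where its channel is open. If their total counts at the times $2^{-n}$ agree for all large $n$, then $K=\wt K$.
\end{theorem}

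For stability, let $N=4$ and $\Gin=\p\Omega$. Fix bounded open sets $\mathscr G\Subset\mathscr G^\sharp$ such that $\ol{\mathscr G^\sharp}$ consists of nonzero relative velocities at which the reaction is open. Let $\mathcal D_R$ be the set of data $G\ge0$ supported in $\{|v|<R\}$ with $\|G\|_*\le(16C_0T)^{-1}$, where $C_0$ is given in Lemma~\ref{lem:bilinear}. Write $\nu^\flat=\nu(1+|\log\nu|)^4$ and $0^\flat=0$.

\begin{theorem}[Stability]\label{thm:stability}
Fix $0<\alpha\le1$ and $\Lambda,M_1>0$. Consider pairs of systems satisfying \eqref{eq:rate} such that $K$ and $\wt K$ have $C^{0,\alpha}(\ol\Omega\times\ol{\mathscr G^\sharp}\times\Sph)$ norms at most $M_1$. The constants $R$ and $C$ below are uniform over these pairs.
\begin{enumerate}
\item[(a)] There are $R$ and $C$ such that $\nu=\sup_{G\in\mathcal D_R}\|J(G)-\wt J(G)\|_{L^1}$ satisfies
\[
\|K-\wt K\|_{L^\infty(\Omega\times\mathscr G\times\Sph)}\le C(\nu^\flat)^{\alpha/(\alpha+5)} .
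\]
With any larger exponent this estimate is false, for every $R$ and $C$.
\item[(b)] Let $\psi=1$ and let $\Omega_0\subset\Omega$ be compact. There are $R$ and $C$ such that $\nu=\sup_{G\in\mathcal D_R}|\N(G)-\wt\N(G)|$ satisfies
\[
\|K-\wt K\|_{L^\infty(\Omega_0\times\mathscr G\times\Sph)}\le C(\nu^\flat)^{\alpha^2/((\alpha+4)(\alpha+5))} .
\]
\end{enumerate}
\end{theorem}

For $C^1$ kernels, \cite[Corollary~5.7]{LL} controls one transversal line integral of $K$ with exponent $1/8$, and leaves open an estimate for the kernel itself. Part (a) gives such an estimate up to the boundary, with exponent $1/6$.

\para{Outline of the proof}
We solve \eqref{eq:system} in a space with a Gaussian weight that decreases in time. The leading part of the count comes from one reaction. Two small packets that meet at $(t,x)$, with center of mass velocity $V$ and relative velocity $g$, measure
\[
H(t,x,V,g)=\int\psi\big(y_+(x,V+z)\big)\,\one_{\{\tau_+(x,V+z)<T-t\}}\,\mu_{x,g}(dz).
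\]
Here $\tau_+$ and $y_+$ are the exit time and exit point, and $\mu_{x,g}$ is the distribution of product velocities in the center of mass frame. Thus $H$ is a convolution in $V$.

Subtracting the values of $H$ at two collision times makes the convolution kernel compactly supported. By the theorem of supports, $\mu_{x,g}$ is then determined by the values of $V$ near a single exposed point of that support. These values correspond to two beams of finite speed that travel close to one chord from $\Gin$ to $\supp\psi$.

\para{Earlier literature}
The closest work is \cite{LL}. From it we take the problem, the weak form of the reactive operator, the use of an $L^1_vL^\infty_{t,x}$ norm, and the observation that the product signal starts with one reaction. Separating a boundary signal by the number of collisions is classical in linear transport \cite{CS}.

Extracting a quadratic interaction from small data is the higher order linearization method of \cite{KLU}. It was applied to Boltzmann equations in \cite{LUY,LY,BKLL}. In \cite{LUY}, a kernel independent of position is determined under monotonicity or structural conditions. In \cite{LY}, logarithmic stability is proved for a time-dependent factor of a kernel of product form. The work \cite{BKLL} uses localized collisions to recover a Lorentzian metric. Homogeneous hard potentials are recovered near a Maxwellian in \cite{LO}, where a Gaussian convolution in velocity is inverted. The kernel recovery results in \cite{LL,LUY,LY,LO} all use velocity-resolved data. For a linear chemotaxis model, \cite{HKLT} recovers the kernel from velocity averages measured in the interior.

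The time-dependent weight is a standard device from the local theory of the Boltzmann equation; see \cite{Ukai}. Encoding a dense sequence of sources in one source is an idea known for the wave equation \cite{HLO}. Lower bounds for Fourier transforms of convex bodies, like Lemma~\ref{lem:fourier}, are studied in \cite{BT,BCT}. We are not aware of an earlier determination of a collision kernel from unresolved boundary counts.

\para{Organization of the paper}
Section~\ref{sec:model} defines and estimates the collision operator. Section~\ref{sec:forward} solves the forward problem and expands the flux. Section~\ref{sec:counts} reduces the counts to a convolution. Section~\ref{sec:recovery} contains the proofs of the three theorems and their consequences.

\section{Collision model and weighted estimates}\label{sec:model}

\subsection{Kinematics and collision operators}
A channel $c=(i,j;k,l)$ satisfies $m_i+m_j=m_k+m_l=:M_c$. For incoming velocities $v,v_*$, put
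\begin{gather*}
V=\frac{m_iv+m_jv_*}{M_c},\qquad g=v-v_*,\\
\rho_c(g)^2=\frac{m_im_j|g|^2-2M_c(E_k+E_l-E_i-E_j)}{m_km_l}.
\end{gather*}
The channel is \emph{open} at $g$ if the last expression is positive, and $K_c=0$ otherwise. The outgoing velocities are
\[
v'=V+\frac{m_l}{M_c}\rho_c(g)\omega,\qquad v_*'=V-\frac{m_k}{M_c}\rho_c(g)\omega .
\]
Define a bilinear operator $B$ by requiring, for bounded test functions $\zeta_n$,
\begin{multline}\label{eq:B}
\sum_n\int B_n(F,F')\zeta_n\,dv=\sum_c\iiint K_c(x,g,\omega)F_i(v)F'_j(v_*)\\
\times\big[\zeta_k(v')+\zeta_l(v_*')-\zeta_i(v)-\zeta_j(v_*)\big]\,d\omega\,dv\,dv_* ,
\end{multline}
and set $Q(F)=B(F,F)$. Let $B^\sharp$ be the operator obtained by taking all four signs positive.

We have $dv\,dv_*=dV\,dg$. For fixed $(g,\omega)$, each of $v,v_*,v',v_*'$ is a translate of $V$. Hence each of the four terms in \eqref{eq:B} is given by a function of its output velocity, namely an integral of $K_cF_iF_j'$ over $(g,\omega)$. The model of \cite{LL} consists of the elastic channels $(i,j;i,j)$ and the two channels $(1,2;3,4)$ and $(3,4;1,2)$.

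Let $M=m_1+m_2$ and $\lambda_l(g)=m_l\rho_{(1,2;3,l)}(g)/M$. Define the measure $\mu_{x,g}$ on $\R^3$ by
\begin{equation}\label{eq:mu}
\int\zeta\,d\mu_{x,g}=\sum_l\int_{\Sph}K_l(x,g,\omega)\,\zeta\big(\lambda_l(g)\omega\big)\,d\omega ,
\end{equation}
where the sum is over the open channels. Since $m_l=M-m_3$ for all $l\ge4$ and the $E_l$ are distinct, the radii $\lambda_l(g)$ are distinct. So $\mu_{x,g}$ determines every $K_l(x,g,\cdot)$ almost everywhere.

\subsection{Estimates for unbounded collision rates}
Fix $v_\circ\in\R^3$. We take $v_\circ=0$ everywhere except in Proposition~\ref{prop:highspeed}. Set
\[
\E_i(v)=1+\tfrac12m_i|v-v_\circ|^2+E_i-\min_nE_n,\qquad \beta(t)=2-t/T .
\]
The definition of $\rho_c$ expresses conservation of energy:
\begin{equation}\label{eq:energy}
S:=\E_i(v)+\E_j(v_*)=\E_k(v')+\E_l(v_*').
\end{equation}
Also $1+|g|^2\le C_mS$, where $C_m=1+4/\min_n m_n$. Define
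\begin{equation}\label{eq:norms}
\begin{aligned}
\|F\|_\X&=\sum_i\int\esssup_{(t,x)\in(0,T)\times\Omega}e^{\beta(t)\E_i(v)}|F_i(t,x,v)|\,dv,\\
\|G\|_*&=\sum_i\int e^{2\E_i(v)}\esssup_{t,x}|G_i(t,x,v)|\,dv .
\end{aligned}
\end{equation}
The first norm defines a Banach space $\X$. In the second, the supremum is over incoming boundary points.

Let $\tau_\pm(x,v)$ be the time needed to leave $\Omega$ from $x$ with velocity $\pm v$, and let $y_\pm(x,v)=x\pm\tau_\pm(x,v)v$. By convexity these functions are continuous on $\Omega\times(\R^3\setminus\{0\})$. The Duhamel operator is
\[
(\mathcal Tf)(t,x,v)=\int_0^{\min\{t,\tau_-(x,v)\}}f(t-s,x-sv,v)\,ds .
\]

\begin{lemma}[Bilinear estimates]\label{lem:bilinear}
Let $C_0=4C_m\Lambda$. For $F,F'\in\X$,
\begin{align*}
\|\mathcal TB^\sharp(|F|,|F'|)\|_\X&\le C_0T\|F\|_\X\|F'\|_\X,\\
\|B^\sharp(|F|,|F'|)\|_{L^1((0,T)\times\Omega\times\R^3)}&\le C_0T|\Omega|\,\|F\|_\X\|F'\|_\X .
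\end{align*}
The same bounds hold for $B(F,F')$.
\end{lemma}

\begin{proof}
Let $f_i(v)$ and $f_j'(v)$ be the essential suprema appearing in $\|F\|_\X$ and $\|F'\|_\X$. Consider one of the four terms of a channel $c$, with output species $n$ and output velocity $u$. At time $s$ it is bounded, uniformly in $x$, by
\[
\iint\ol K_c(g,\omega)f_i(v)f_j'(v_*)e^{-\beta(s)S}\,d\omega\,dg .
\]
By \eqref{eq:energy} we have $\E_n(u)\le S$. Therefore
\[
e^{\beta(t)\E_n(u)}\int_0^te^{-\beta(s)S}\,ds\le\int_0^te^{-(t-s)S/T}\,ds\le\frac TS\le\frac{C_mT}{1+|g|^2}.
\]
Integrate in $u$, use $du\,dg=dv\,dv_*$, and sum over the terms and channels. With \eqref{eq:rate}, this gives the first bound. The second follows in the same way from $e^{-\beta(s)S}\le1/S$. Finally, $|B(F,F')|\le B^\sharp(|F|,|F'|)$ componentwise.
\end{proof}

\section{The forward problem and the boundary flux}\label{sec:forward}

\subsection{Well-posedness}
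For $v\ne0$, write a point of $\Omega$ as $y+sv$ or $y-sv$, with $y$ its entry or exit point. Since $\p\Omega$ is Lipschitz, the area formula gives
\begin{equation}\label{eq:area}
dx=|n(y)\cdot v|\,dS_y\,ds .
\end{equation}
The free solution
\[
U(t,x,v)=G\big(t-\tau_-(x,v),y_-(x,v),v\big)\one_{\{\tau_-(x,v)<t\}}
\]
is therefore well defined almost everywhere, and $\|U\|_\X\le\|G\|_*$. A solution of \eqref{eq:system} means a solution of $F=U+\mathcal TQ(F)$.

\begin{theorem}[Well-posedness]\label{thm:forward}
Let $G$ be complex valued, with $C_0T\|G\|_*\le1/8$. There is exactly one solution with $C_0T\|F\|_\X\le1/4$. It satisfies
\begin{equation}\label{eq:FU}
\|F\|_\X\le2\|G\|_*,\qquad\|F-U\|_\X\le4C_0T\|G\|_*^2,
\end{equation}
and $F\ge0$ if $G\ge0$. The solution with datum $zG$ is holomorphic in $z$ for $C_0T|z|\|G\|_*<1/8$. The restriction of $F$ to a shorter time interval is the solution for that interval.
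\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bilinear}, the map $F\mapsto U+\mathcal TQ(F)$ sends the ball $\{C_0T\|F\|_\X\le1/4\}$ into itself and has Lipschitz constant at most $1/2$ there. Its fixed point satisfies
\[
\|F-U\|_\X\le C_0T\|F\|_\X^2\le\tfrac14\|F\|_\X,
\]
which gives \eqref{eq:FU}. The Picard iterates for $zG$ are polynomials in $z$ and converge uniformly, which gives holomorphy. Decreasing $T$ decreases the weight, so the last assertion follows from uniqueness.

Let $G\ge0$. Then $F$ is real; put $F^-=\max\{-F,0\}$. Along almost every characteristic, $F_i^-$ is absolutely continuous, starts at zero, and has derivative
\[
-\one_{\{F_i<0\}}Q_i(F)\le B_i^\sharp(F^-,|F|)+B_i^\sharp(|F|,F^-).
\]
For gain terms this inequality follows from $-ab\le a^-|b|+|a|b^-$. For loss terms it follows from $\one_{\{F_i<0\}}|F_i|=F_i^-$. Lemma~\ref{lem:bilinear} now gives $\|F^-\|_\X\le\frac12\|F^-\|_\X$, so $F^-=0$.
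\end{proof}

\subsection{Outgoing flux and the one-reaction term}
Let $G=(G_1,G_2,0,\dots,0)$. The trace of $F_3$ on $(0,T)\times\Gamma_+$ is its endpoint value along characteristics, that is, $\mathcal TQ_3(F)$ evaluated at the exit point. This defines $J(G)$, and $J(G)\ge0$ if $G\ge0$. For a bounded Borel function $\Psi(t,x,v)$, set
\[
\Psi^\flat(t,x,v)=\Psi\big(t+\tau_+(x,v),y_+(x,v),v\big)\one_{\{\tau_+(x,v)<T-t\}},
\]
with $\Psi^\flat=0$ for $v=0$. By \eqref{eq:area} and Fubini's theorem,
\begin{equation}\label{eq:duality}
\langle J(G),\Psi\rangle:=\int_0^T\!\!\int_{\Gamma_+}J(G)\Psi\,dS_x\,dv\,dt=\int_0^T\!\!\int_\Omega\int Q_3(F)\Psi^\flat\,dv\,dx\,dt .
\end{equation}
From now on, $(V,g)$ and $(v_1,v_2)$ are related by $v_1=V+m_2g/M$ and $v_2=V-m_1g/M$. Define
\begin{gather}
H(t,x,V,g)=\int\Psi^\flat(t,x,V+z)\,\mu_{x,g}(dz),\label{eq:H}\\
\LL(G)=\int_0^T\!\!\int_\Omega\iint U_1(t,x,v_1)U_2(t,x,v_2)H(t,x,V,g)\,dV\,dg\,dx\,dt .\label{eq:L}
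\end{gather}
By \eqref{eq:rate}, $H$ is a locally bounded Borel function.

\begin{proposition}[Expansion of the readings]\label{prop:expansion}
If $C_0T\|G\|_*\le1/8$, then
\[
|\langle J(G),\Psi\rangle-\LL(G)|\le12C_0^2T^2|\Omega|\,\|\Psi\|_\infty\|G\|_*^3 .
\]
Moreover, $\LL(G)$ is a bilinear form in $(G_1,G_2)$ of norm at most $C_0T|\Omega|\|\Psi\|_\infty$.
\end{proposition}

\begin{proof}
Only $U_1$ and $U_2$ are nonzero. By the assumption on the list of channels, $Q_3(U)$ is the gain from the channels $(1,2;3,l)$. Hence $\int Q_3(U)\Psi^\flat=\LL(G)$, by \eqref{eq:B} and \eqref{eq:mu}. Write $Q(F)-Q(U)=B(F-U,F)+B(U,F-U)$. Both claims now follow from \eqref{eq:duality}, Lemma~\ref{lem:bilinear}, and \eqref{eq:FU}.
\end{proof}

\section{Product counts and a convolution in velocity}\label{sec:counts}

\subsection{Synchronized packets}
Fix a radial function $0\le\eta\in C_c^\infty(B(0,1))$ with $\eta(0)>0$ and $\int\eta=1$. Let $q=(t_0,x_0,V_0,g_0)\in(0,T)\times\Omega\times\R^6$, and let $v_1^0,v_2^0$ be the corresponding velocities. We call $q$ \emph{accessible} if $g_0\ne0$ and
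\[
v_i^0\ne0,\qquad\tau_-(x_0,v_i^0)<t_0,\qquad y_-(x_0,v_i^0)\in\Gin,\qquad i=1,2 .
\]
This is an open condition. For accessible $q$, put
\[
\phi_i(t,x,v)=\eps^{-3}\eta\Big(\frac{v-v_i^0}\eps\Big)\eta\Big(\frac{x-x_0-(t-t_0)v}\eps\Big).
\]
Let $G^{q,\eps}$ be the restriction of $(\phi_1,\phi_2,0,\dots,0)$ to $(0,T)\times\Gamma_-$. Set $w_{q,\eps}=\phi_1(t,x,v_1)\phi_2(t,x,v_2)$ and $\m_{q,\eps}=\int_{\R^{10}}w_{q,\eps}$.

\begin{lemma}[Localization]\label{lem:packets}
Let $q$ be accessible and let $\eps$ be small. Then $G^{q,\eps}$ is supported over $\Gin$, and $\|G^{q,\eps}\|_*\le C$. The function $w_{q,\eps}$ is supported in the ball of radius $C\eps$ about $q$, and
\begin{equation}\label{eq:average}
C^{-1}\eps^4\le\m_{q,\eps}\le C\eps^4,\qquad\LL(G^{q,\eps})=\int Hw_{q,\eps}.
\end{equation}
The constants are uniform on compact sets of accessible points. If $q$ is a Lebesgue point of $H$, then
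\begin{equation}\label{eq:pointwise}
H(q)=\lim_{\eps\to0}\frac{\LL(G^{q,\eps})}{\m_{q,\eps}}=\lim_{\eps\to0}\frac{\langle J(\eps^5G^{q,\eps}),\Psi\rangle}{\eps^{10}\m_{q,\eps}} .
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi_i$ is constant along characteristics. Each characteristic in its support passes through $B(x_0,\eps)$ at time $t_0$, with velocity within $\eps$ of $v_i^0$. By continuity of $\tau_-$ and $y_-$, it enters $\Omega$ through $\Gin$ at a positive time. By convexity it enters only once. Hence $U_i=\phi_i$ on $(0,T)\times\Omega\times\R^3$. The bound on $\|G^{q,\eps}\|_*$ is immediate.

If $w_{q,\eps}\ne0$, then $|g-g_0|\le2\eps$, $|t-t_0||g|\le2\eps$, and $|x-x_0|\le\eps+|t-t_0||v_1|$. This gives the support property, and hence the formula for $\LL$. For fixed velocities, the integral over $(t,x)$ of the product of the two spatial factors is
\[
\eps^4\iint\eta(y)\eta(y+sg)\,dy\,ds=c_\eta\eps^4/|g|,\qquad c_\eta>0 .
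\]
This proves the bounds on $\m_{q,\eps}$.

Thus $w_{q,\eps}/\m_{q,\eps}$ is a probability density, bounded by $C\eps^{-10}$ and supported in a ball of radius $C\eps$ in $\R^{10}$. The first limit in \eqref{eq:pointwise} follows. By Proposition~\ref{prop:expansion}, the two quotients differ by $O(\eps^{15}/\eps^{14})$.
\end{proof}

\subsection{The acceptance function of a counter}
Take $\Psi=\psi(x)$, using a Borel representative. For $x\in\Omega$ and $0<s'<s<T$, define
\[
\chi(v)=\psi\big(y_+(x,v)\big)\one_{\{s'\le\tau_+(x,v)<s\}} .
\]
By \eqref{eq:H},
\begin{equation}\label{eq:convolution}
\Delta(V):=H(T-s,x,V,g)-H(T-s',x,V,g)=\int\chi(V+z)\,\mu_{x,g}(dz).
\end{equation}
The map $(\tau,y)\mapsto(y-x)/\tau$ is a locally bi-Lipschitz bijection from $(0,\infty)\times\p\Omega$ onto $\R^3\setminus\{0\}$, with inverse $(\tau_+,y_+)$. Therefore $\chi\ne0$ in $L^\infty$, and its essential support is the compact set
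\begin{equation}\label{eq:support}
\supp\chi=\{(y-x)/\tau:\ y\in\supp\psi,\ s'\le\tau\le s\}.
\end{equation}

We use the Titchmarsh--Lions theorem of supports \cite[Theorem~4.3.3]{Hormander}: compactly supported distributions satisfy
\[
\conv\supp(u_1*u_2)=\conv\supp u_1+\conv\supp u_2 .
\]

\begin{lemma}[Local deconvolution]\label{lem:deconvolution}
Let $\chi\in L^\infty(\R^3)$ have compact support. Suppose that a linear function $v\mapsto\theta\cdot v$ attains its maximum on $\supp\chi$ at exactly one point $b$. Let $\mu$ be a finite signed measure supported in $\{|z|\le\lambda\}$. If $\int\chi(V+z)\,\mu(dz)=0$ for almost every $V\in B(b,\lambda+1)$, then $\mu=0$.
\end{lemma}

\begin{proof}
The integral is $(\chi*\check\mu)(V)$, where $\check\mu$ is the reflection of $\mu$. Suppose that $\mu\ne0$. By the theorem of supports, there is $V\in\supp(\chi*\check\mu)$ with
\[
\theta\cdot V=\theta\cdot b+\max_{z\in\supp\check\mu}\theta\cdot z .
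\]
We can write $V=v+z$ with $v\in\supp\chi$ and $z\in\supp\check\mu$. The last identity forces $v=b$. Thus $|V-b|\le\lambda$, which contradicts the hypothesis.
\end{proof}

\section{Recovery of the collision kernel}\label{sec:recovery}

We write $d=\diam\Omega$ and $\widehat f(\xi)=\int e^{-\ii x\cdot\xi}f(x)\,dx$. Given $r>0$, let $\lambda_*$ be an upper bound for the radii $\lambda_l(g)$ with $|g|\le r$.

\subsection{Uniqueness and reconstruction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that there is $\gamma>0$ such that every $x\in\Omega_0$ has a point $y\in\supp\psi$ and a vector $\theta$ with these properties:
\begin{enumerate}
\item $|y-x|\ge\gamma$;
\item $\theta\cdot y>\theta\cdot y'$ for all $y'\in(\supp\psi\cup\{x\})\setminus\{y\}$;
\item $y_-(x,v)\in\Gin$ whenever the angle between $v\ne0$ and $y-x$ is less than $\gamma$.
\end{enumerate}
In case (i), let $y$ be a point of $\supp\psi$ farthest from $x$. Take $\theta=y-x$ and $\gamma=\frac12\diam(\supp\psi)>0$.

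In case (ii), let $x_0\in\Omega_0$ and choose $y\in\supp\psi$ with $y_-(x_0,y-x_0)\in\Gin$. Let $\theta$ be an outer normal of a supporting plane at $y$. Strict convexity gives (2) for every $x\in\Omega$. By continuity of $y_-$, properties (1) and (3) hold with a fixed $\gamma$ for all $x$ near $x_0$. A finite cover of $\Omega_0$ proves the claim.

Put $\varrho=\lambda_*+1+r$. Choose $0<\sigma<T/6$ so small that, whenever $|b|\ge\gamma/(2\sigma)$, every $v\in B(b,\varrho)$ has $|v|>2d/T$ and makes an angle less than $\gamma$ with $b$. Set $R=d/\sigma+\varrho+1$.

Let $\mathcal A$ be the open set of accessible points with $|v_1|,|v_2|<R-1$. By the hypothesis and \eqref{eq:pointwise}, $H=\wt H$ almost everywhere on $\mathcal A$. By Fubini's theorem, almost every $(x,g)$ with $x\in\Omega_0$ and $0<|g|<r$ has the following property. For almost every $t$, the functions $H(t,x,\cdot,g)$ and $\wt H(t,x,\cdot,g)$ agree almost everywhere on the corresponding section of $\mathcal A$. Fix such a pair $(x,g)$, and choose $s'\in(\sigma,2\sigma)$ and $s\in(2\sigma,3\sigma)$ such that $T-s'$ and $T-s$ are two of these times.

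Let $b=(y-x)/s'$, so that $\gamma/(2\sigma)\le|b|\le d/\sigma$. By (2) and \eqref{eq:support}, $b$ is the only maximizer of $\theta\cdot v$ on $\supp\chi$. If $|V-b|<\lambda_*+1$, then $v_1,v_2\in B(b,\varrho)$. Hence $|v_i|<R-1$, $y_-(x,v_i)\in\Gin$, and $\tau_-(x,v_i)<T/2<T-s$. Both $(T-s,x,V,g)$ and $(T-s',x,V,g)$ therefore belong to $\mathcal A$. By \eqref{eq:convolution},
\[
\int\chi(V+z)\,(\mu_{x,g}-\wt\mu_{x,g})(dz)=0\quad\text{for almost every }V\in B(b,\lambda_*+1).
\]
Lemma~\ref{lem:deconvolution} gives $\mu_{x,g}=\wt\mu_{x,g}$. By \eqref{eq:mu}, $K(x,g,\cdot)=\wt K(x,g,\cdot)$ almost everywhere.
\end{proof}

\begin{corollary}[Reconstruction formula]\label{cor:reconstruction}
Let $\Gin=\p\Omega$. For almost every $(x,g)$ with $x\in\Omega$ and $|g|<r$, and almost every pair $s'<s$ with
\[
0<s'<s<\min\Big\{\frac T2,\ \frac{\dist(x,\p\Omega)}{\lambda_*+r+2d/T}\Big\},
\]
the function $\Delta$ in \eqref{eq:convolution} vanishes for $|V|\le r+2d/T$. For almost every other $V$, it is obtained from the counts by \eqref{eq:pointwise}. For each open channel and almost every $\omega$,
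\[
K_l(x,g,\omega)=\lim_{\kappa\downarrow0}\frac{\lambda_l(g)^2\sqrt{4\pi\kappa}}{(2\pi)^3}\int e^{-\ii\lambda_l(g)\omega\cdot\xi-\kappa|\xi|^2}\,\frac{\widehat\Delta(\xi)}{\widehat\chi(\xi)}\,d\xi .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:support}, $\chi(v)=0$ for $|v|<\dist(x,\p\Omega)/s$. This gives the vanishing of $\Delta$. If $|V|>r+2d/T$, both points in \eqref{eq:convolution} are accessible.

The function $\widehat\chi$ is real analytic and not identically zero, so it is nonzero almost everywhere. Hence $\widehat\Delta/\widehat\chi=\int e^{\ii z\cdot\xi}\mu_{x,g}(dz)$ almost everywhere. The expression under the limit is therefore
\[
\frac{\lambda_l(g)^2}{4\pi\kappa}\int e^{-|z-\lambda_l(g)\omega|^2/(4\kappa)}\,\mu_{x,g}(dz).
\]
On the sphere of radius $\lambda_l(g)$ this is a Gaussian approximate identity for $d\omega$, and it converges at Lebesgue points of $K_l(x,g,\cdot)$. The contributions of the other spheres tend to zero.
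\end{proof}

The argument does not depend on the special role of species $3$.

\begin{corollary}[The full collision operator]\label{cor:all}
Assume (i) or (ii) of Theorem~\ref{thm:main}. Let $N\ge1$, take any finite list of channels satisfying \eqref{eq:rate}, and allow every species to be injected. Suppose that the counts of each species agree for two systems, for all sufficiently small smooth data $G\ge0$ supported over $\Gin$. Then $Q=\wt Q$ at almost every $x\in\Omega_0$.
\end{corollary}

\begin{proof}
The count of species $n$ is the count of $U_n$, which is the same for both systems, plus $\int Q_n(F)\Psi^\flat$. As in Proposition~\ref{prop:expansion}, letting the amplitude tend to zero gives $\int(Q_n-\wt Q_n)(U)\Psi^\flat=0$.

Let $U$ have a single nonzero component $f$, in species $i$. Let $U'$ have a single nonzero component $f'$, in species $j$; the case $i=j$ is allowed. By \eqref{eq:B},
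\[
\int[Q_n(U+U')-Q_n(U)-Q_n(U')]\zeta\,dv=\iint f(v)f'(v_*)\int\zeta(V+z)\,\mu^{ijn}_{x,g}(dz)\,dv\,dv_* .
\]
Here $\mu^{ijn}_{x,g}$ is a signed measure made of spheres for the gains and point masses for the losses. Its total variation and the radius of its support are locally bounded in $g$. The first limit in \eqref{eq:pointwise} and the proof of Theorem~\ref{thm:main} use no other property of the measure. Thus $\mu^{ijn}_{x,g}=\wt\mu^{ijn}_{x,g}$ for almost every $(x,g)\in\Omega_0\times\R^3$. These measures determine $Q$.
\end{proof}

\subsection{One experiment}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\mathscr G_*$ be $\R^3$ with the origin and the threshold spheres of the channels $(1,2;3,l)$ removed. Choose a sequence $(x_n,g_n,\theta_n,p_n)$ in which each element of a countable dense subset of $\Omega\times\mathscr G_*\times\Sph\times\R$ occurs infinitely often. Let $y_n\in\p\Omega$ be a point with outer normal $\theta_n$, chosen as a function of $\theta_n$. Put
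\[
T_n=2^{-n},\qquad V_n=\frac{y_n-x_n}{s_n}-p_n\theta_n,\qquad q_n=(T_n-s_n,x_n,V_n,g_n).
\]
Since $|V_n|\to\infty$ as $s_n\to0$, we may choose $0<s_n<1/n$ such that both velocities of $q_n$ satisfy $s_n+\tau_-(x_n,v_i)<T_{n+1}$.

Next choose $\eps_n$ so small that \eqref{eq:average} holds with $T=T_n$, the datum $G^n=G^{q_n,\eps_n}$ is supported in $T_{n+1}<t<T_n$, and
\begin{equation}\label{eq:close}
|x-x_n|+|g-g_n|+\Big|\frac{T_n-t}{s_n}-1\Big|+\Big|\frac{x+(T_n-t)V-y_n}{s_n}+p_n\theta_n\Big|\le\frac1n
\end{equation}
on the support of $w_n=w_{q_n,\eps_n}$. This is possible because the left side vanishes at $q_n$.

Let $\m_n=\int w_n$ and $b_n=\|G^n\|_*$. Choose $a_n>0$ inductively so that $r_n=a_nb_n$ satisfies
\[
r_n\le2^{-n},\qquad r_{n+1}\le r_n^2,\qquad r_nb_n^2/\m_n\le1/n .
\]
We also require the functions $a_n\phi_i$ defining $a_nG^n$ to have $C^n$ norm at most $2^{-n}$ on $[-1,1]\times\R^6$. Then $G=\sum_na_nG^n$ is smooth and nonnegative, and $\|G\|_*\le1$. By Theorem~\ref{thm:forward}, each system has a solution up to time $T_n$ for large $n$, and these solutions are restrictions of one another.

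On $(0,T_n)$, the datum is $a_nG^n$ plus a datum of norm at most $2r_n^2$. Let $\N_n$ be the total count at time $T_n$. Proposition~\ref{prop:expansion} with $T=T_n$ gives $\N_n=a_n^2\int Hw_n+O(r_n^3)$. For $x\in\Omega$, the inequality $\tau_+(x,v)<s$ is equivalent to $x+sv\notin\ol\Omega$. Hence
\[
\frac{\N_n}{a_n^2\m_n}=\int\mu_{x,g}\big(\{z:x+(T_n-t)(V+z)\notin\ol\Omega\}\big)\frac{w_n}{\m_n}+O(1/n).
\]

Pass to a subsequence on which $(x_n,g_n,\theta_n,p_n,y_n)=(x_*,g_*,\theta,p,y)$ is constant. By \eqref{eq:close}, uniformly on the support of $w_n$,
\[
x+(T_n-t)\big(V+\lambda_l(g)\omega\big)=y+s_n\big(\lambda_l(g_*)\omega-p\theta+o(1)\big).
\]
The boundary is $C^1$ at $y$. For large $n$, this point is therefore outside $\ol\Omega$ if $\lambda_l(g_*)\theta\cdot\omega>p$, and inside $\Omega$ if $\lambda_l(g_*)\theta\cdot\omega<p$. The remaining directions $\omega$ form a null set. Continuity of $K$ and dominated convergence give
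\[
\frac{\N_n}{a_n^2\m_n}\longrightarrow\mu_{x_*,g_*}(\{z:\theta\cdot z>p\}).
\]
The right side is continuous on $\Omega\times\mathscr G_*\times\Sph\times\R$. So the two systems give the same mass to every half-space, for all $(x,g)\in\Omega\times\mathscr G_*$. These masses determine the projection of $\mu_{x,g}$ onto every line, and hence its Fourier transform. Thus $\mu_{x,g}=\wt\mu_{x,g}$, and $K=\wt K$ by continuity.
\end{proof}

\subsection{Stability}
In this subsection $N=4$, $\lambda=\lambda_4$, $D=K-\wt K$, and $r=\sup_{\mathscr G^\sharp}|g|$. We write $H_D=H-\wt H$ and $\LL_D=\LL-\wt\LL$. The first lemma passes from the readings to their quadratic part with only a logarithmic loss.

\begin{lemma}[Extraction of the quadratic term]\label{lem:markov}
Let $|\Psi|\le1$, and suppose that $|\langle J(G)-\wt J(G),\Psi\rangle|\le\nu$ for all $G\in\mathcal D_R$. Then
\[
|\LL_D(G)|\le C\nu^\flat\|G\|_*^2
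\]
for all $G\ge0$ of finite norm supported in $\{|v|<R\}$. The constant depends only on $C_0$, $T$, and $|\Omega|$.
\end{lemma}

\begin{proof}
By homogeneity, assume that $\|G\|_*=(16C_0T)^{-1}$. The cases $\nu=0$ and $\nu\ge1/2$ follow from Proposition~\ref{prop:expansion}, so let $0<\nu<1/2$.

The function $f(z)=\langle J(zG)-\wt J(zG),\Psi\rangle$ is holomorphic and bounded by $C$ for $|z|<2$. This follows from Theorem~\ref{thm:forward}, \eqref{eq:duality}, and Lemma~\ref{lem:bilinear}. Moreover, $|f|\le\nu$ on $[0,1]$ and $f''(0)=2\LL_D(G)$. Let $P$ be the Taylor polynomial of $f$ of degree $n=\lceil\log_2(1/\nu)\rceil\ge2$. Cauchy's estimates give $|P|\le\nu+C2^{-n}\le C\nu$ on $[0,1]$. Markov's inequality states that $\sup_{[0,1]}|P'|\le2n^2\sup_{[0,1]}|P|$ for polynomials of degree at most $n$. Applying it twice gives $|f''(0)|=|P''(0)|\le Cn^4\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}(a)]
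Fix $(x_0,g_0,\omega_0)\in\Omega\times\mathscr G\times\Sph$ with $A=|D(x_0,g_0,\omega_0)|>0$, and put $\lambda_0=\lambda(g_0)$. Choose $V_0\perp g_0$ with $|V_0|=4d/T+\lambda_*+1$, and let $R=|V_0|+r+2$. The corresponding velocities satisfy $|v_i^0|\ge|V_0|$ and $|v_1^0\times v_2^0|=|V_0||g_0|$. The sine of the angle between them is therefore bounded below.

For small $k>0$, and $\delta=c_1k$ with $c_1$ small, take
\[
G_i(t,x,v)=\frac{\one_{B(v_i^0,\delta)}(v)}{|B(0,\delta)|}\,\one_{\{\dist(x,\,x_0+\R v)<k\}},\qquad
\Psi=\one_{B(V_0+\lambda_0\omega_0,\,k)}(v).
\]
Then $\|G\|_*\le C$, and $U_i$ is given by the same formula as $G_i$, multiplied by $\one_{\{\tau_-<t\}}$. By \eqref{eq:H} and \eqref{eq:L}, $\LL_D(G)$ is the integral of $D(x,g,\omega)$ against the nonnegative weight
\[
U_1(t,x,v_1)\,U_2(t,x,v_2)\,\Psi^\flat\big(t,x,V+\lambda(g)\omega\big).
\]

The two cylinders of radius $k$ intersect in a set that contains $B(x_0,k)$ and is contained in $B(x_0,Ck)$. For velocities in the supports of $G_1$ and $G_2$, we have $|g-g_0|\le2\delta$, and $V+\lambda(g)\omega$ is within $k/2$ of $V_0+\lambda_0\omega$ if $c_1$ is small. So the weight is supported within distance $Ck$ of $(x_0,g_0,\omega_0)$. Also, $\Psi=1$ at the product velocity when $\lambda_0|\omega-\omega_0|<k/2$.

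All speeds involved exceed $4d/T$. Hence the time indicators in $U_i$ and $\Psi^\flat$ equal one for $T/4<t<3T/4$. Convexity gives $|B(x_0,k)\cap\Omega|\ge ck^3$, uniformly in $x_0$. The total mass of the weight is therefore at least $ck^3k^2$.

Take $k=c_2A^{1/\alpha}$, with $c_2$ small depending on $M_1$ and the fixed data. On the support of the weight, $D$ then has one sign and $|D|\ge A/2$. Lemma~\ref{lem:markov} gives $Ak^5\le C\nu^\flat$, which is the asserted estimate.

For optimality, let all kernels of the second system vanish, so that $\wt J=0$. In the first system take
\[
K=c\,k^\alpha\,\eta\Big(\frac{x-x_0}k\Big)\eta\Big(\frac{\omega-\omega_0}k\Big)\eta\Big(\frac{g-g_0}{r_0}\Big),\qquad B(g_0,r_0)\subset\mathscr G,
\]
and let the other kernels vanish. For small $c$ and $k$, both systems satisfy the hypotheses, and $\|K\|_\infty=c'k^\alpha$. Since $J\ge0$, formula \eqref{eq:duality} with $\Psi=1$ bounds $\|J\|_{L^1}$ by the total gain:
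\[
\|J(G)\|_{L^1}\le\int KF_1F_2\le Ck^\alpha k^3k^2\|F\|_\X^2\le Ck^{\alpha+5}
\]
for every $R$ and $G\in\mathcal D_R$. Letting $k\to0$ excludes every exponent larger than $\alpha/(\alpha+5)$. The same bound holds if the reciprocal reverse kernel of \cite{LL} is included, because it adds only a loss term to $Q_3$.
\end{proof}

Part (b) needs a quantitative deconvolution. The function $\widehat{\one_\Omega}$ may have zeros, but varying the collision time dilates it.

\begin{lemma}[A lower bound under dilations]\label{lem:fourier}
There is $c>0$ such that $\sup_{1\le\rho\le2}|\widehat{\one_\Omega}(\rho\xi)|\ge c(1+|\xi|)^{-3}$ for all $\xi\in\R^3$.
\end{lemma}

\begin{proof}
Otherwise there are $\xi_n=R_n\theta_n$, with $R_n\ge0$ and $\theta_n\in\Sph$, such that
\[
(1+R_n)^3\sup_{1\le\rho\le2}|\widehat{\one_\Omega}(\rho\xi_n)|\to0 .
\]
If a subsequence converged to $\xi$, then $\widehat{\one_\Omega}(\rho\xi)$ would vanish for $1\le\rho\le2$. By analyticity it would vanish at $\rho=0$, which is false. Hence $R_n\to\infty$.

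Let $A_n(u)$ be the area of $\{x\in\Omega:\theta_n\cdot x=u+\inf_{y\in\Omega}\theta_n\cdot y\}$. By Brunn's theorem, $\sqrt{A_n}$ is concave on the interval where it is positive. This interval starts at $0$ and has length at least $2r_0$, where $r_0$ is the inradius of $\Omega$. In particular, $\sqrt{A_n(u)}/u$ is nonincreasing for $u>0$. Comparison with the section through the center of an inscribed ball gives $A_n(u)\ge\pi r_0^2u^2/d^2$ for $0<u\le r_0$.

Put $a_n(u)=A_n(u/R_n)/A_n(1/R_n)$. For large $n$, monotonicity and concavity give
\[
a_n=0\ \text{on }(-\infty,0),\qquad u^2\le a_n(u)\le4\ \text{on }(0,1),\qquad0\le a_n(u)\le u^2\ \text{on }(1,\infty).
\]
Furthermore, $|\widehat{a_n}(\rho)|=R_n|\widehat{\one_\Omega}(\rho\xi_n)|/A_n(1/R_n)$ tends to zero uniformly on $[1,2]$. Along a subsequence, $a_n/(1+u^2)$ converges weak-$*$ in $L^\infty$ to a function $a/(1+u^2)$. Then $a$ satisfies the same three bounds, and $\widehat a=0$ on $(1,2)$.

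The distribution $\widehat a$ is the boundary value of $\int_0^\infty a(u)e^{-\ii\zeta u}\,du$. This function is holomorphic for $\operatorname{Im}\zeta<0$ and is $O(|\operatorname{Im}\zeta|^{-3})$ near the real axis. A holomorphic function with such growth vanishes identically if its boundary value vanishes on an interval \cite[Theorem~3.1.15]{Hormander}. Thus $a=0$, contradicting $a(u)\ge u^2$ on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}(b)]
Put $R_1=r+4d/T$. Choose $0<\sigma\le T/4$ with $2\sigma(R_1+\lambda_*)<\dist(\Omega_0,\p\Omega)$. Set $R_2=d/\sigma+\lambda_*+1$ and $R=R_2+r+2$. Fix $x_0\in\Omega_0$, $g_0\in\mathscr G$, and $s\in[\sigma,2\sigma]$. Write $\lambda_0=\lambda(g_0)$, $\mu=\mu_{x_0,g_0}-\wt\mu_{x_0,g_0}$, and $q_V=(T-s,x_0,V,g_0)$. Then
\[
H_D(q_V)=\mu(\R^3)-W(V),\qquad W(V)=\mu\big(\{z:x_0+s(V+z)\in\ol\Omega\}\big).
\]
By the choice of the constants, $H_D(q_V)=0$ for $|V|\le R_1$, and $W(V)=0$ for $|V|\ge R_2$.

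The points $q_V$ with $R_1\le|V|\le R_2+1$ lie in a fixed compact set of accessible points. For $\eps\le\eps_0$, Lemmas~\ref{lem:packets} and \ref{lem:markov} bound the average of $H_D$ against $w_{q_V,\eps}/\m_{q_V,\eps}$ by $C\nu^\flat\eps^{-4}$. For $(t,x,V',g)$ in the support of this weight, the point $x+(T-t)(V'+\lambda(g)\omega)$ is within $C\eps$ of $x_0+s(V+\lambda_0\omega)$. With the H\"older bound on $D$, this gives
\[
|H_D(q_V)|\le C\nu^\flat\eps^{-4}+C\eps^\alpha+C\big|\{\omega:\dist(x_0+s(V+\lambda_0\omega),\p\Omega)\le C\eps\}\big| .
\]
The $C\eps$-neighborhood of $\p\Omega$ has volume $O(\eps)$. So the integral in $V$ of the last term is $O(\eps)$.

We may assume that $\nu^\flat$ is small, since otherwise the estimate follows from $|D|\le2M_1$. Take $\eps=(\nu^\flat)^{1/(\alpha+4)}$, or let $\eps\to0$ if $\nu=0$. We obtain
\[
\int_{|V|\le R_2+1}|H_D(q_V)|\,dV\le C\nu_1,\qquad\nu_1=(\nu^\flat)^{\alpha/(\alpha+4)} .
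\]
On the shell $R_2\le|V|\le R_2+1$, the integrand is $|\mu(\R^3)|$. Hence $|\mu(\R^3)|\le C\nu_1$, and then $\|W\|_{L^1}\le C\nu_1$. A change of variables gives
\[
\widehat W(\xi)=s^{-3}e^{\ii x_0\cdot\xi/s}\,\widehat{\one_\Omega}(\xi/s)\,\widehat\mu(-\xi).
\]
Since $s\in[\sigma,2\sigma]$ is arbitrary, Lemma~\ref{lem:fourier} yields $|\widehat\mu(\xi)|\le C\nu_1(1+|\xi|)^3$.

Fix $\omega_0$ with $A=|D(x_0,g_0,\omega_0)|>0$. Let $\zeta(z)=\eta((z-\lambda_0\omega_0)/k)$, where $k=c_2A^{1/\alpha}$ and $c_2$ is small. Wherever $\zeta(\lambda_0\omega)\ne0$, the function $D(x_0,g_0,\omega)$ has one sign and modulus at least $A/2$. Therefore
\[
cAk^2\le\Big|\int\zeta\,d\mu\Big|\le C\nu_1\int|\widehat\zeta(\xi)|(1+|\xi|)^3\,d\xi\le C\nu_1k^{-3}.
\]
Thus $A\le C\nu_1^{\alpha/(\alpha+5)}$, as claimed.
\end{proof}

\subsection{The high-speed measurements}
We return to the setting of \cite{LL}. There $N=4$, $E_3+E_4\ge E_1+E_2$, and $\Omega$ is $C^3$ and strictly convex. The sets $\mathscr G\Subset\mathscr G^\sharp$ are as above, and $T>d$.

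The experiments in \cite[Definitions~4.1 and~4.4]{LL} take place on $(0,T/R)$. The data have velocities in $Re+W$, where $e\in\Sph$ and $W$ is bounded. Their relative velocities lie in $\mathscr G^\sharp$, within $O(\delta)$ of $g_0\in\mathscr G$, and $\sum_i\int\sup_{t,x}G_i\,dv\le2$. The reading is $\mathscr M^{R,\delta}=R\langle J(G),\Psi\rangle$. The function $\Psi$ is bounded uniformly in $R$, and is built from a test $\eta_0$ on the projection of $\Omega$ to $e^\perp$ and an angular test $\varphi$. Theorem~4.5 of \cite{LL} states that
\begin{equation}\label{eq:xray}
\lim_{\delta\to0}\lim_{R\to\infty}\mathscr M^{R,\delta}=\int_{e^\perp}\int_{\Sph}\int_{\{y+se\in\Omega\}}\eta_0(y)\varphi(\omega)K(y+se,g_0,\omega)\,ds\,d\omega\,dy
\end{equation}
when all rates are bounded, the reverse kernel is reciprocal, and $K\in C^1(\ol\Omega\times\ol{\mathscr G^\sharp}\times\Sph)$.

\begin{proposition}[High-speed readings for hard potentials]\label{prop:highspeed}
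Formula \eqref{eq:xray} holds for every system satisfying \eqref{eq:rate} with $K\in C^1(\ol\Omega\times\ol{\mathscr G^\sharp}\times\Sph)$. Consequently, the conclusions of \cite[Theorem~1.1]{LL} hold without bounded rates, without reciprocity, and with unknown elastic kernels.
\end{proposition}

\begin{proof}
Take $v_\circ=Re$. Then $\|G\|_*$ is bounded independently of $R$ and $\delta$. For large $R$, Theorem~\ref{thm:forward} and Proposition~\ref{prop:expansion} apply on $(0,T/R)$ and give $\mathscr M^{R,\delta}=R\LL(G)+O(R^{-1})$. The term $\LL(G)$ depends only on $K$ for $g\in\mathscr G^\sharp$.

Consider an auxiliary system with no elastic collisions, forward kernel $K\one_{\ol{\mathscr G^\sharp}}(g)$, and the reciprocal reverse kernel. Both kernels are bounded, because $\ol{\mathscr G^\sharp}$ is compact and avoids the threshold. This system satisfies the hypotheses of \cite{LL}. Its solution from Theorem~\ref{thm:forward} lies in the unweighted space $L^1_vL^\infty_{t,x}$, where solutions are unique by \cite[Theorem~3.3]{LL}. Hence its readings satisfy \eqref{eq:xray}.

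The two systems have the same $\LL(G)$, so their readings differ by $O(R^{-1})$. This proves \eqref{eq:xray}. The conclusions of \cite[Theorem~1.1]{LL} are deduced there from \eqref{eq:xray} and the continuity of $K$ alone.
\end{proof}

\subsection{Physical interpretation and scope}
In Theorem~\ref{thm:main}, the resolution is supplied by the sources. The meeting point of the packets selects $x$, and their relative velocity selects $g$. Their common velocity and meeting time select the part of the product sphere that is counted. The finite counting time matters: if every product were counted, the one-reaction term would contain only $\sum_l\int K_l\,d\omega$.

Theorems~\ref{thm:main} and \ref{thm:stability} use bounded speeds and small amplitudes, whereas \cite{LL} uses a fixed amplitude and unbounded speeds. The errors in Theorem~\ref{thm:stability} are measured uniformly over $\mathcal D_R$. We do not know whether the logarithm in part (a) can be removed, and we do not claim that the exponent in part (b) is optimal. Theorem~\ref{thm:single} uses unbounded speeds and very small pulses, and it is a uniqueness statement only. Non-cutoff kernels and rates that are singular at $g=0$ are not covered by \eqref{eq:rate}.

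\end{document}
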